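\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\E{{\mathcal{E}}}
\def\OO{{\mathcal{O}}}
\def\m{{\mathfrak{m}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Multiple addition, deletion and restriction theorems at arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

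\begin{document}
\maketitle

\begin{abstract}
The multiple deletion theorem (MDT) of Abe and Terao removes several hyperplanes from a free arrangement, provided that they are in general position and correspond to the smallest exponents. We prove a multiple addition-deletion theorem with neither restriction. A chain of arrangements with one free end consists of free arrangements if and only if the characteristic polynomials of its two ends satisfy one explicit identity. The case of a single hyperplane proves the modified Orlik conjecture and its counterpart for addition, both posed by Abe. We also give necessary and sufficient forms of MDT and of the multiple addition theorem, a multiple restriction theorem along flags, and applications to free paths.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is any field, $V=\K^\ell$, and $S$ is the symmetric algebra of $V^*$. By an \textbf{arrangement} $\A$ we mean a finite collection of linear hyperplanes $H=\ker\alpha_H$ of $V$. Its \textbf{logarithmic derivations} form the graded reflexive module
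$$
D(\A):=\{\theta\in\Der S\mid \alpha_H \mbox{ divides }\theta(\alpha_H)\mbox{ for all }H\in\A\}.
$$
When this module is free, $\A$ is called \textbf{free}, and the degrees of a homogeneous basis are its \textbf{exponents} $\exp(\A)$. We write $\A^X$ for the restriction of $\A$ to a flat $X$, and $\chi(\A;t)$ for the characteristic polynomial. The starting point of the subject is Terao's theorem.

\begin{theorem}[\cite{T1}]\label{Terao}
For $H\in\A$, consider the statements that $\A$, $\A\setminus\{H\}$ and $\A^H$ are free with respective exponents
$$
(d_1,\ldots,d_\ell),\qquad (d_1,\ldots,d_{\ell-1},d_\ell-1),\qquad (d_1,\ldots,d_{\ell-1}).
$$
Any two of them imply the remaining one. If $\A$ and $\A\setminus\{H\}$ are free, then all three hold for a suitable ordering of the exponents.
\end{theorem}

The multiple addition theorem of \cite{ABCHT} adds several hyperplanes in one step. Abe and Terao extended it to a version called MAT2, and proved the following counterpart for deletion.

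\begin{theorem}[MDT, \cite{AT}, Theorem 1.3]\label{MDT}
Let $\A$ be free with exponents $1<d_2\le\cdots\le d_\ell$, and let $H_2,\ldots,H_q\in\A$ satisfy $|\A|-|\A^{H_j}|=d_j$. Suppose that $H_2\cap\cdots\cap H_q$ has codimension $q-1$ and is not covered by the other hyperplanes of $\A$. Then $\A\setminus\{H_2,\ldots,H_q\}$ is free with exponents $(1,d_2-1,\ldots,d_q-1,d_{q+1},\ldots,d_\ell)$.
\end{theorem}

MDT lowers the smallest exponents, and MAT2 raises the largest ones under the same general position hypothesis. At other exponents, Abe \cite{A3,A4} found a criterion for a single hyperplane. If one of $\A$ and $\A\setminus\{H\}$ is free, then the other is free exactly when $\chi(\A_Y^H;t)$ divides $\chi(\A_Y;t)$ for \emph{every} localization $\A_Y$ at a flat $Y\subset H$. He conjectured that the one condition $\chi(\A^H;t)\mid\chi(\A;t)$ is enough. For deletion this is the \textbf{modified Orlik conjecture} \cite{A2}, proved for $\ell\le4$ in \cite[Corollary 1.4]{A3}. For addition it is \cite[Conjecture 3.5 (1)]{A4}, proved there for $\ell\le3$.

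Our main theorem says that one global condition is enough for any number of hyperplanes, in any position and at any exponents.

\begin{theorem}[Multiple addition-deletion theorem]\label{main}
Let $\A'=\A_0\subset\A_1\subset\cdots\subset\A_q=\A$ be arrangements with $\A_i\setminus\A_{i-1}=\{H_i\}$, and put $e_i:=|\A_i|-|\A_i^{H_i}|$. Assume that $\A$ or $\A'$ is free. Then $\A_0,\ldots,\A_q$ are all free if and only if
\begin{equation}\label{id}
\chi(\A;t)\prod_{i=1}^q(t-e_i+1)=\chi(\A';t)\prod_{i=1}^q(t-e_i).
\end{equation}
\end{theorem}

The intermediate arrangements enter only through the numbers $e_i$, and no localization has to be examined. The case $q=1$ proves both conjectures.

\begin{cor}\label{Orlik}
Let $H\in\A$ and assume that $\chi(\A^H;t)$ divides $\chi(\A;t)$. If $\A$ or $\A\setminus\{H\}$ is free, then $\A$, $\A\setminus\{H\}$ and $\A^H$ are all free.
\end{cor}

For hyperplanes in general position we obtain a criterion for the freeness of the other end, and we bound the number of coefficients that have to be compared.

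\begin{theorem}[MDT and MAT2 at arbitrary exponents]\label{opt}
Let $H_1,\ldots,H_q\in\A$ be distinct, $X:=\bigcap_iH_i$, $\A':=\A\setminus\{H_1,\ldots,H_q\}$ and $e_i:=|\A|-|\A^{H_i}|$. Assume that
\begin{equation}\label{gp}
\codim X=q,\ \mbox{ and no hyperplane of }\A'\mbox{ contains }X.
\end{equation}
\begin{itemize}
\item[(1)] If $\A$ is free, then $\A'$ is free if and only if
$$\textstyle \chi(\A;t)=\chi(\A^X;t)\prod_{i}(t-e_i).$$
\item[(2)] If $\A'$ is free, then $\A$ is free if and only if
$$\textstyle \chi(\A';t)=\chi(\A^X;t)\prod_{i}(t-e_i+1).$$
\item[(3)] If $\A$ and $\A'$ are free, then so are $\A^X$ and all arrangements between $\A'$ and $\A$. Moreover, $D(\A)$ has a homogeneous basis of the form $\alpha_{H_1}\eta_1,\ldots,\alpha_{H_q}\eta_q,\theta_{q+1},\ldots,\theta_\ell$ with $\deg\eta_i=e_i-1$.
\item[(4)] In (1), suppose that $\exp(\A)=(1,e_1,\ldots,e_q,f_{q+2},\ldots,f_\ell)$, and let $r:=\#\{j\mid f_j<\max_i e_i\}$. In (2), suppose that $\exp(\A')=(1,e_1-1,\ldots,e_q-1,f_{q+2},\ldots,f_\ell)$, and let $r:=\#\{j\mid f_j>\min_i e_i-1\}$. Then it is enough to compare the coefficients of $t^{\ell-1},\ldots,t^{\ell-r}$.
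\end{itemize}
\end{theorem}

For $r=0$ there is nothing to compare, and we recover MDT and MAT2. For $r=1$ the only condition is $|\A|-|\A^X|=\sum_ie_i$. The hypothesis (\ref{gp}) is necessary for a basis as in (3); see Remark \ref{nec}.

There is also a version for restriction. The multiple restriction theorem of \cite{AT} treats the case where $\A^X$ keeps the largest exponents. The next theorem allows any exponents but requires a flag.

\begin{theorem}[Multiple restriction theorem]\label{MRT}
Let $V=X_0\supset X_1\supset\cdots\supset X_q=X$ be flats of $\A$ with $\codim X_i=i$, and put $e_i:=|\A^{X_{i-1}}|-|\A^{X_i}|$. If $\A$ is free and $\chi(\A;t)=\chi(\A^X;t)\prod_{i=1}^q(t-e_i)$, then every $\A^{X_i}$ is free.
\end{theorem}

This is a converse to Abe's division theorem \cite{A1}, which passes from the freeness of $\A^X$ to that of $\A$.

Reducing to locally free arrangements and comparing Chern classes is the strategy of \cite{A4}, which rests on \cite{MS}. For one deleted hyperplane, Abe and Murai \cite{AM} showed that the obstruction to freeness, their residue ideal, is a complete intersection at its minimal primes. The new point here is a positivity statement. The first error term in (\ref{id}) is a sum over the flats of least codimension at which freeness fails, and all the summands are nonzero and of the same sign.

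Theorem \ref{main} decides whether a whole chain is free. It does not decide the freeness of $\A$ when every chain from $\A'$ contains a non-free member. For $\A'=\emptyset$, a combinatorial answer to that question would amount to Terao's conjecture, to which Tsujie \cite{Ts} has given a counterexample over $\mathbb{F}_{121}$. We do show that the theorem decides the question whenever a certain graph on $\A\setminus\A'$ is a forest.

In \S2 we collect known results and prove the auxiliary statements. Theorems \ref{main} and \ref{opt} are proved in \S3, and Theorem \ref{MRT} in \S4. Free paths and the forest condition are treated in \S5.

\section{Preliminaries}

Our general reference is \cite{OT}. Let $L(\A)$ be the lattice of flats, and let $\pi(\A;t)=(-t)^\ell\chi(\A;-1/t)$ be the Poincar\'e polynomial. For $\A\ne\emptyset$, the quotient $\pi_0(\A;t):=\pi(\A;t)/(1+t)$ is a polynomial of degree less than the rank of $\A$. For an arrangement $\B$ and a subspace $Y$, put $\B_Y:=\{H\in\B\mid H\supset Y\}$. We write $S_X$ for the coordinate ring of $X$, $\m$ for the homogeneous maximal ideal, $\theta_E$ for the Euler derivation, and $[t^k]f$ for a coefficient of a power series.

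We use the following standard facts. Arrangements of rank at most two are free, and so are localizations of free arrangements. Essentialization changes neither freeness nor $\pi$. For $H_0\in\A$ we have $D(\A)=S\theta_E\oplus D_{H_0}(\A)$, where $D_{H_0}(\A):=\{\theta\in D(\A)\mid\theta(\alpha_{H_0})=0\}$. For a prime $\p\subset S$, let $Y(\p)$ be the intersection of those $H\in\A$ with $\alpha_H\in\p$. If $\B\subset\A$, then $D(\B)_\p=D(\B_{Y(\p)})_\p$, and this module is free exactly when $\B_{Y(\p)}$ is free.

By Saito's criterion, $\ell$ independent homogeneous elements of $D(\A)$ form a basis if and only if their degrees add up to $|\A|$. By Terao's factorization theorem \cite{T2}, $\pi(\A;t)=\prod_j(1+d_jt)$ if $\A$ is free with exponents $d_j$.

\begin{theorem}[\cite{A1}; see also \cite{A6}, Corollary 1.2]\label{division}
For $H\in\A$ we have
$$
[t^2]\,\pi(\A;t)\ \ge\ [t^2]\,\pi(\A^H;t)+|\A^H|(|\A|-|\A^H|).
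$$
If equality holds and $\A^H$ is free, then $\A$ and $\A\setminus\{H\}$ are free.
\end{theorem}

Let $H\in\A$ and $e:=|\A|-|\A^H|$. For $Z\in\A^H$, let $\beta_Z\in S_H$ be an equation of $Z$. Terao's polynomial
$$
B(\A,H):=\prod_{Z\in\A^H}\beta_Z^{|\A_Z|-2}\in S_H
$$
has degree $e-1$ and divides $\theta(\alpha_H)|_H$ for every $\theta\in D(\A\setminus\{H\})$ \cite[Proposition 4.41]{OT}. Dividing by it gives the graded exact sequence
$$
0\to D(\A)\to D(\A\setminus\{H\})\xrightarrow{\ \partial_H\ }S_H(1-e),
$$
which is the $B$-sequence of \cite{A7}. At a prime $\p\ni\alpha_H$, the maps $\partial_H$ for $\A$ and for $\A_{Y(\p)}$ differ by a unit.

Now let $H_1,\ldots,H_q\in\A$ be distinct, and suppose that no $H_i\cap H_j$ with $i\ne j$ lies on a third hyperplane of $\A$. This holds under (\ref{gp}), and always when $q=1$. Put $\A':=\A\setminus\{H_1,\ldots,H_q\}$ and $e_i:=|\A|-|\A^{H_i}|$. Then $B(\A'\cup\{H_i\},H_i)=B(\A,H_i)$, and we get a map
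$$
\partial=(\partial_{H_i})_i:D(\A')\to\bigoplus_{i=1}^qS_{H_i}(1-e_i)
$$
with kernel $D(\A)$. For $q=1$, part (1) of the next lemma is due to Abe \cite{A5}.

\begin{lemma}\label{onto}
\begin{itemize}
\item[(1)] If $\A$ is free, then $\partial$ is surjective.
\item[(2)] If $\A'$ is free and $\partial$ is surjective, then $D(\A')$ has a homogeneous basis $\eta_1,\ldots,\eta_q,\theta_{q+1},\ldots,\theta_\ell$ with $\deg\eta_i=e_i-1$ and the following property. For every $I\subset\{1,\ldots,q\}$, replacing $\eta_i$ by $\alpha_{H_i}\eta_i$ for $i\in I$ gives a basis of $D(\A'\cup\{H_i\}_{i\in I})$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof}.
(1) Suppose that the cokernel $N$ is nonzero, and let $\p$ be a minimal prime of its support. Put $Y:=Y(\p)$.

Assume first that $\p$ has height at most two. There are then two cases.
\begin{itemize}
\item $\A_Y$ consists of one or two of the $H_i$. Then constant derivations show that $\partial_\p$ is onto.
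\item $\A_Y$ has rank two and contains exactly one $H_i$. Choose coordinates with $\alpha_{H_i}=x_1$ and $\ker x_2\in\A_Y$. The derivation $(x_1x_2)^{-1}\big(\prod_{K\in\A_Y}\alpha_K\big)\,\partial/\partial x_1$ maps to a generator.
\end{itemize}
So $\p$ has height at least three. At $\p$, the free module $D(\A)$ has depth at least three and the reflexive module $D(\A')$ has depth at least two. Hence the image of $\partial$ has depth at least two. So does the target, and therefore $N_\p$ has positive depth. This is impossible, since $N_\p$ is nonzero of finite length.

(2) Lift the $q$ generators of the target to homogeneous elements $\eta_i$. They are independent modulo $\m D(\A')$, so they extend to a basis. Subtracting combinations of the $\eta_i$, we may take the other basis elements $\theta_j$ in $\ker\partial$. Then $\sum g_i\eta_i+\sum h_j\theta_j$ is tangent to $H_i$ exactly when $\alpha_{H_i}\mid g_i$.
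\owari

We next give a local-to-global principle. It is an elementary relative of the arguments in \cite{ST,DS}. Let $L$ be the lattice of flats of an arrangement, with codimension function $\rho$. For $Z\in L$, let $\mathbf 1_Z(Y)$ be $1$ if $Y\subset Z$ and $0$ otherwise. Every function $f:L\to\Z[[t]]$ can be written uniquely as $\sum_Za_Z\mathbf 1_Z$. We call $f$ \textbf{local} if $t^{\rho(Z)}$ divides $a_Z$ for all $Z$.

\begin{lemma}\label{local}
\begin{itemize}
\item[(1)] Local functions form a $\Z[[t]]$-algebra. If $f$ is local and $f\equiv1\pmod t$, then $1/f$ is local.
\item[(2)] Let $f$ be local and $k\ge1$. Suppose that $f(Y)=1$ whenever $\rho(Y)<k$. Then for all $Y\in L$,
$$
f(Y)\equiv1+t^k\sum_{Z\supset Y,\ \rho(Z)=k}[t^k]f(Z)\pmod{t^{k+1}}.
$$
\item[(3)] Let $X\subset W$ be flats of $\A$, and let $\B\subset\A^W$. Then $Y\mapsto\pi(\B_Y;t)$ and $Y\mapsto t|\B_Y|$ are local on $L(\A^X)$.
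\end{itemize}
\end{lemma}

\noindent\textbf{Proof}.
(1) We have $\mathbf 1_Z\mathbf 1_{Z'}=\mathbf 1_{Z\cap Z'}$ and $\rho(Z\cap Z')\le\rho(Z)+\rho(Z')$. For the inverse, use $1/f=\sum_{n\ge0}(1-f)^n$.

(2) Write $f-1=\sum a_Z\mathbf 1_Z$. Induction on $\rho(Z)$ gives $a_Z=0$ for $\rho(Z)<k$, and then $a_Z=f(Z)-1$ for $\rho(Z)=k$. All other $a_Z$ are divisible by $t^{k+1}$.

(3) Both functions are integer combinations of the $t^{\codim_WZ}\mathbf 1_{Z\cap X}$ with $Z\in L(\B)$, and $\codim_X(Z\cap X)\le\codim_WZ$.
\owari

For the rest of this section let $R=\K[x_1,\ldots,x_k]$ with $k\ge1$. For $F=\bigoplus_jR(-a_j)$ put $c(F):=\prod_j(1+a_jt)$. By means of free resolutions, $c$ extends to a function on finitely generated graded modules that is multiplicative on short exact sequences.

\begin{lemma}\label{Porteous}
Let $\varphi:F\to G$ be a graded map of free $R$-modules with $\rank F-\rank G=k-1$, whose cokernel has finite length. Then $[t^k]\,c(F)/c(G)\ge0$, with equality if and only if $\varphi$ is surjective.
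\end{lemma}

\noindent\textbf{Proof}.
If $\varphi$ is onto, then its kernel is free of rank $k-1$, so $c(F)/c(G)$ is a polynomial of degree less than $k$.

Otherwise, regard the transpose of $\varphi$ as a map of split vector bundles on $\PP^k=\mathrm{Proj}\,R[x_0]$. It drops rank exactly at the point $(1:0:\cdots:0)$. This locus has the expected codimension $\rank F-\rank G+1=k$. By the Thom--Porteous formula \cite[Theorem 14.4 (a), (b)]{F}, a degeneracy locus of the expected codimension is the support of a positive cycle whose class, in this case, is $c_k(F^\vee-G^\vee)$. The degree of this class is $[t^k]\,c(F)/c(G)$.
\owari

\begin{prop}\label{bundle}
Let $k\ge3$, and let $\E_0\supset\E_1\supset\cdots\supset\E_q$ be locally free sheaves of rank $k-1$ on $\PP^{k-1}$. Assume that $\E_{i-1}/\E_i\simeq\OO_{H_i}(-u_i)$ for hyperplanes $H_i$ and integers $u_i$, and that $\E_0$ is the sheaf of a graded free module $E_0$. Put
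$$
\gamma:=[t^k]\ c(E_0)\prod_{i=1}^q\frac{1+(u_i+1)t}{1+u_it}.
$$
Then $\gamma\ge0$. If $\gamma=0$, then every $\E_i$ is a direct sum of line bundles. If $k\ge4$ and $\E_q$ is a direct sum of line bundles, then $\gamma=0$.
\end{prop}

\noindent\textbf{Proof}.
Let $M_i:=\bigoplus_nH^0((\E_0/\E_i)(n))$, and let $R_i$ be the coordinate ring of $H_i$. There are exact sequences
$$
0\to R_i(-u_i)\to M_i\to M_{i-1}\to T_i\to0,\qquad T_i\subset\bigoplus_nH^1(\OO_{H_i}(n-u_i)).
$$
By induction, all $M_i$ and $T_i$ are finitely generated.

If $k\ge4$, then $T_i=0$, and $\pd M_i\le1$ by induction. If $k=3$, then $T_i$ vanishes in high degrees, so it has finite length. In this case $\pd M_i\le1$ as well, because a module of twisted global sections has depth at least two. Let $\lambda$ be the total length of the $T_i$. For $k=3$ the Koszul complex gives $c(\K(-a))\equiv1-2t^3\pmod{t^4}$. Since $c(R_i(-u_i))=(1+u_it)/(1+(u_i+1)t)$, in both cases
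$$
\mu:=[t^k]\,c(E_0)/c(M_q)=\gamma-2\lambda.
$$

Choose a graded free resolution $0\to F_1\to F_0\to M_q\to0$. As $M_q$ is torsion, $\rank F_1=\rank F_0$. Lifting $E_0\to M_q$ to $F_0$ gives a map $\varphi:E_0\oplus F_1\to F_0$. Its cokernel is that of $E_0\to M_q$, namely the finite length module $\bigoplus_nH^1(\E_q(n))$. Lemma \ref{Porteous} gives $\mu\ge0$, and so $\gamma=\mu+2\lambda\ge0$.

If $\gamma=0$, then $\mu=\lambda=0$, so every map $E_0\to M_i$ is onto. Its kernel $\bigoplus_nH^0(\E_i(n))$ is free because $\pd M_i\le1$. Finally, if $k\ge4$ and $\E_q$ splits, then $\lambda=0$ and $\varphi$ is onto, so $\gamma=0$.
\owari

\section{Proof of Theorems \ref{main} and \ref{opt}}

We prove Theorem \ref{main} in a more precise form. In its notation, put
$$
\Delta:=\frac{\pi(\A;t)}{\pi(\A';t)}\prod_{i=1}^q\frac{1+(e_i-1)t}{1+e_it}.
$$
Then (\ref{id}) says that $\Delta=1$. Call $Y\in L(\A)$ \textbf{good} if all $(\A_i)_Y$ are free, and \textbf{bad} otherwise. The whole chain is free exactly when all flats are good.

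\begin{theorem}\label{precise}
If all flats are good, then $\Delta=1$. Otherwise, let $k$ be the least codimension of a bad flat. Then $k\ge3$ and $\Delta\equiv1+\delta t^k\pmod{t^{k+1}}$ for an integer $\delta$ with the following properties.
\begin{itemize}
\item[(1)] If $\A'$ is free, then $\delta<0$.
\item[(2)] If $\A$ is free, then $(-1)^k\delta>0$.
\end{itemize}
If $\A'$ and $\A$ are both free and there is a bad flat, then $k=3$.
\end{theorem}

\noindent\textbf{Proof}.
For $Y\in L(\A)$, let $\Delta(Y)$ be the series $\Delta$ of the chain $((\A_i)_Y)_i$, with repeated terms omitted. For $Y\subset H_i$ put $e_i(Y):=|(\A_i)_Y|-|(\A_i^{H_i})_Y|$. Then
$$
\Delta(Y)=\frac{\pi(\A_Y;t)}{\pi(\A'_Y;t)\prod_i(1+t\,g_i(Y))},
$$
where $g_i(Y):=(1+(e_i(Y)-1)t)^{-1}$ if $Y\subset H_i$, and $g_i(Y):=0$ otherwise. By Lemma \ref{local}, $g_i$ is local on $L(\A^{H_i})$. Codimension in $V$ exceeds codimension in $H_i$ by one, so $tg_i$ is local on $L(\A)$. Hence $Y\mapsto\Delta(Y)$ is local.

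If $Y$ is good, then $\Delta(Y)=1$ by Theorem \ref{Terao} and factorization. This proves the first assertion.

Suppose that there are bad flats. We have $k\ge3$, since arrangements of rank at most two are free. By Lemma \ref{local} (2), $\Delta\equiv1+\delta t^k$, where $\delta$ is the sum of $[t^k]\Delta(Y)$ over the bad flats $Y$ of codimension $k$. It therefore suffices to prove the remaining assertions for the chain localized at one such $Y$. After essentializing, we may assume that $\ell=k$ and that the origin is the only bad flat. If $\A_0=\emptyset$, we discard it. This does not change $\Delta$, and the new first term is free. So we may fix $H_0\in\A_0$.

Let $\E_i$ be the sheaf of $E_i:=D_{H_0}(\A_i)$ on $\PP^{k-1}$. It is locally free of rank $k-1$. Since $E_i$ is reflexive, $\E_i$ splits if and only if $\A_i$ is free. Thus some $\E_i$ does not split. We have $\partial_{H_i}(\theta_E)=0$, so Lemma \ref{onto} (1), applied to the localizations, gives exact sequences
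\begin{equation}\label{seq}
0\to\E_i\to\E_{i-1}\to\OO_{H_i}(1-e_i)\to0.
\end{equation}
Put $P(t):=\prod_i(1+e_it)/(1+(e_i-1)t)$.

(1) Let $\A'$ be free. Then $c(E_0)=\pi_0(\A';t)$. Proposition \ref{bundle} with $u_i=e_i-1$ gives
$$
\gamma:=[t^k]\,\pi_0(\A';t)P(t)>0.
$$
Now $\pi_0(\A;t)=\Delta\cdot\pi_0(\A';t)P(t)$ has degree less than $k$. Taking the coefficient of $t^k$ gives $0=\delta+\gamma$, so $\delta<0$. If $\A$ is also free, then the last part of Proposition \ref{bundle} forces $k=3$.

(2) Let $\A$ be free. Dualizing (\ref{seq}) gives
$$
0\to\E_{i-1}^\vee\to\E_i^\vee\to\OO_{H_i}(e_i)\to0.
$$
Apply Proposition \ref{bundle} to $\E_q^\vee\supset\cdots\supset\E_0^\vee$, with the integers $-e_i$. As $c(E_q^\vee)=\pi_0(\A;-t)$, we get
$$
\gamma':=[t^k]\,\pi_0(\A;-t)/P(-t)>0.
$$
Now $\pi_0(\A';t)=\Delta^{-1}\pi_0(\A;t)/P(t)$ has degree less than $k$. Hence $0=-\delta+(-1)^k\gamma'$.
\owari

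\noindent\textbf{Proof of Theorem \ref{main} and Corollary \ref{Orlik}}.
If one end of the chain is free and some member is not, then $\Delta\ne1$ by Theorem \ref{precise}. If all members are free, then $\Delta=1$. This is Theorem \ref{main}.

For the corollary, comparing the coefficients of $t^{\ell-1}$ shows that $\chi(\A;t)=(t-e)\chi(\A^H;t)$ with $e=|\A|-|\A^H|$. The deletion-restriction formula then gives $\chi(\A\setminus\{H\};t)=(t-e+1)\chi(\A^H;t)$. So (\ref{id}) holds with $q=1$, and $\A$ and $\A\setminus\{H\}$ are both free. By Theorem \ref{Terao}, so is $\A^H$.
\owari

\noindent\textbf{Proof of Theorem \ref{opt}}.
We begin with (3). Lemma \ref{onto} gives the basis, and shows that every $\A_I:=\A'\cup\{H_i\}_{i\in I}$ is free. For $1\in I$, Theorem \ref{Terao} shows that $\A_I^{H_1}$ is free, and that its exponents are those of $\A_I$ with $e_1$ removed. These restrictions arise from $(\A'\cup\{H_1\})^{H_1}$ by adding subsets of $\{H_1\cap H_i\}_{i\ge2}$, and these hyperplanes of $H_1$ again satisfy (\ref{gp}) with the same $X$. Repeating the step, we find that $\A^X$ is free with exponents $(\deg\theta_j)_j$. This proves (3), and the ``only if'' parts of (1) and (2) follow by factorization.

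For the rest we may assume that $\A'\ne\emptyset$, since otherwise $\A$ is Boolean. Fix $H_0\in\A'$, and put $E:=D_{H_0}(\A)$ and $E':=D_{H_0}(\A')$. In this proof, a flat $Y\subset X$ is called good if $\A_Y$ and $\A'_Y$ are both free, and bad otherwise. By (\ref{gp}), $X$ is good.

In each case we construct a free module $F$ of rank $\ell-1$ and a map
$$
\psi:F\to\bigoplus_iS_{H_i}(-u_i)
$$
with this property: at a prime $\p$ containing all $\alpha_{H_i}$, the map $\psi$ is onto exactly when $Y(\p)$ is good.
\begin{itemize}
\item In case (2), take $F=E'$, $u_i=e_i-1$ and $\psi=\partial|_{E'}$. If $Y(\p)$ is good, then $\psi_\p$ is onto by Lemma \ref{onto} (1). Conversely, if $\psi_\p$ is onto, then its kernel $E_\p$ is free, because the target has projective dimension one.
\item In case (1), Lemma \ref{onto} (1) gives $E'/E\simeq\bigoplus_iS_{H_i}(1-e_i)$. So $\pd E'\le1$, and dualizing gives an exact sequence
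$$
E^\vee\xrightarrow{\ \psi\ }\bigoplus_iS_{H_i}(e_i)\to\Ext^1_S(E',S)\to0.
$$
Take $F=E^\vee$ and $u_i=-e_i$. The property holds because $E'_\p$ is free exactly when $\Ext^1_S(E',S)_\p=0$.
\end{itemize}
By Nakayama's lemma, the same property holds for
$$
\bar\psi:=\psi\otimes S_X:\ \bar F\to G:=\bigoplus_iS_X(-u_i).
$$

For $Y\in L(\A^X)$ put $e_i(Y):=|\A_Y|-|\A_Y^{H_i}|$. In cases (1) and (2) respectively, define
$$
\Lambda(Y):=\frac{\pi(\A_Y;t)}{\pi(\A_Y^X;t)\prod_i(1+e_i(Y)t)},\qquad
\Lambda(Y):=\frac{\pi(\A'_Y;t)}{\pi(\A_Y^X;t)\prod_i(1+(e_i(Y)-1)t)}.
$$
This function is local on $L(\A^X)$ by Lemma \ref{local}. It equals $1$ at good flats by the ``only if'' parts.

Suppose that $\A$ and $\A'$ are not both free. Let $k\ge1$ be the least codimension in $X$ of a bad flat, and let $Y$ be bad of that codimension. For the essentialization of $\A_Y$ we have $\dim X=k$ and $\rank\bar F-\rank G=k-1$, and both $\A'$ and $\A^X$ are nonempty. The cokernel of $\bar\psi$ is then nonzero of finite length. By Lemma \ref{Porteous},
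$$
\mu_Y:=[t^k]\,c(\bar F)/c(G)>0.
$$
In case (2), $c(\bar F)/c(G)=\Lambda(Y)\pi_0(\A_Y^X;t)$. In case (1) the same holds after replacing $t$ by $-t$ on the right. Here $\Lambda(Y)\equiv1\pmod{t^k}$ by Lemma \ref{local} (2), and $\pi_0(\A_Y^X;t)$ has degree less than $k$. So $[t^k]\Lambda(Y)$ equals $\mu_Y$ in case (2), and $(-1)^k\mu_Y$ in case (1).

The sign does not depend on $Y$. By Lemma \ref{local} (2), the two sides of the identity in (1) or (2) therefore have different coefficients of $t^{\ell-k}$. This proves (1) and (2).

For (4) it remains to show that $k\le r$. We return to the original arrangement. By hypothesis
$$
\bar F\simeq G\oplus\bigoplus_jS_X(-v_j),
$$
with $v_j=-f_j$ in case (1) and $v_j=f_j$ in case (2). In both cases $r=\#\{j\mid v_j>\min_iu_i\}$.

After graded changes of basis, $\bar\psi$ is the direct sum of an identity map and a map $F_1\to F_0$ whose matrix has all entries in $\m$. Since $\bar\psi$ is not onto, $F_0\neq0$. Let $n\ge\min_iu_i$ be the largest degree of a basis element of $F_0$, and consider the corresponding row of the matrix. Its nonzero entries lie in columns of degree greater than $n$. All basis elements of $G$ of degree greater than $n$ belong to the identity summand. So $F_1$ has exactly $\#\{j\mid v_j>n\}\le r$ basis elements of degree greater than $n$.

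By Krull's height theorem, the row vanishes modulo a prime $\p$ of $S_X$ of height at most $r$. Then $\bar\psi$ is not onto at $\p$. Hence $Y(\p)$ is a bad flat, and its codimension in $X$ is at most $r$.
\owari

\begin{rem}\label{nec}
Suppose that $D(\A)$ has a basis as in Theorem \ref{opt} (3), without assuming (\ref{gp}). By Saito's criterion the $\eta_i$ and $\theta_j$ form a basis of $D(\A')$. So $D(\A')/D(\A)$ needs $q$ generators at the generic point of $X$. Essentializing $\A_X$ shows that it is generated there by $\codim X\le q$ elements. If $\A'_X\ne\emptyset$, then one of them can be taken to be the class of $\theta_E$, which is zero. Hence (\ref{gp}) holds.
\end{rem}

\begin{example}
Let $\A$ be the essential graphic arrangement of the complete graph on $\{1,\ldots,5\}$ minus the edge $45$. Its exponents are $(1,2,3,3)$. The edges $14$ and $25$ satisfy (\ref{gp}) with $e_1=e_2=3$, so MDT does not apply. Here $r=1$ and $|\A|-|\A^X|=9-3=e_1+e_2$. Thus $\A'$ is free with exponents $(1,2,2,2)$.

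Now take the union of the complete graphs on $\{1,2,3,4\}$ and $\{1,2,5,6\}$, with exponents $(1,2,2,3,3)$. The edges $13$ and $24$ again satisfy (\ref{gp}) with $e_1=e_2=3$. This time $|\A|-|\A^X|=11-6\ne e_1+e_2$, so $\A'$ is not free. Thus MDT does not extend to other exponents without a further condition.
\end{example}

\section{Multiple restriction along a flag}

\noindent\textbf{Proof of Theorem \ref{MRT}}.
For a flat $Y\subset X_i$, put $e_i(Y):=|\A_Y^{X_{i-1}}|-|\A_Y^{X_i}|$ and
$$
\Lambda_i(Y):=\frac{\pi(\A_Y^{X_{i-1}};t)}{\pi(\A_Y^{X_i};t)(1+e_i(Y)t)}.
$$
By Lemma \ref{local}, $\Lambda_i$ is local on $L(\A^{X_i})$. It equals $1$ on flats of codimension at most one in $X_i$. By Theorem \ref{division},
$$
\Lambda_i(Y)\equiv1+\varepsilon_i(Y)t^2\pmod{t^3}\qquad\mbox{with }\varepsilon_i(Y)\ge0.
$$
Let $T$ be the intersection of all hyperplanes of $\A$. Our hypothesis says that $\prod_i\Lambda_i(T)=1$, so every $\varepsilon_i(T)$ is zero. By Lemma \ref{local} (2) with $k=2$, it follows that $\varepsilon_i(Y)=0$ for all $i$ and $Y$.

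The product $\Lambda:=\prod_i\Lambda_i$ is local on $L(\A^X)$, again by Lemma \ref{local}. Call a flat $Y\subset X$ good if $\A_Y^X$ is free, and bad otherwise. Let $Y$ be good. Applying Theorem \ref{division} for $i=q,\ldots,1$ shows that all $\A_Y^{X_{i-1}}$ and $\A_Y^{X_{i-1}}\setminus\{X_i\}$ are free. In particular $\Lambda(Y)=1$. So it suffices to show that $T$ is good.

Suppose not, and let $k$ be the least codimension in $X$ of a bad flat. Then $k\ge3$. We show that $(-1)^k[t^k]\Lambda(Y)>0$ for every bad $Y$ of codimension $k$ in $X$. By Lemma \ref{local} (2), this contradicts $\Lambda(T)=1$. After localizing and essentializing, we may assume that $Y=0$ and $\dim X=k$.

Let $\E_i$ be the sheaf of $E_i:=D(\A^{X_i})/S_{X_i}\theta_E$ on $\PP(X_i)$. Fix $i$, and write $\B=\A^{X_{i-1}}$ and $H=X_i$. Near $\PP(X)$, the modules of $\B$, $\B\setminus\{H\}$ and $\B^H$ are locally free. There $\partial_H$ is onto. So is the restriction map $D(\B)\to D(\B^H)$, whose kernel is $\alpha_HD(\B\setminus\{H\})$ (see \cite[\S2]{AT}). Hence the kernel of $D(\B)/\alpha_HD(\B)\to D(\B^H)$ agrees near $\PP(X)$ with $S_H(-e_i)$. Dividing out $\theta_E$, we obtain an exact sequence of vector bundles
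$$
0\to\OO_{\PP(X_i)}(-e_i)\to\E_{i-1}|_{\PP(X_i)}\to\E_i\to0
$$
near $\PP(X)$.

Restrict these sequences to $\PP(X)=\PP^{k-1}$. We get a surjection $\E_0|_{\PP(X)}\to\E_q$ whose kernel is an iterated extension of the $\OO(-e_i)$. Line bundles on $\PP^{k-1}$ have no $H^1$, so the kernel is $\bigoplus_i\OO(-e_i)$. As $E_0$ is free, dualizing the inclusion of the kernel gives a graded map
$$
\varphi:E_0^\vee\otimes S_X\to\bigoplus_iS_X(e_i).
$$
Its cokernel has finite length, and the ranks are $q+k-1$ and $q$. If $\varphi$ were onto, then $\E_q^\vee$ would split and $\A^X$ would be free. So Lemma \ref{Porteous} gives
$$
(-1)^k[t^k]\frac{\pi_0(\A;t)}{\prod_i(1+e_it)}>0.
$$
The fraction equals $\Lambda(Y)\pi_0(\A^X;t)$. Since $\Lambda(Y)\equiv1\pmod{t^k}$ and $\pi_0(\A^X;t)$ has degree less than $k$, its coefficient of $t^k$ is $[t^k]\Lambda(Y)$.
\owari

\section{Combinatorial freeness and free paths}

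Following Abe and Yamaguchi \cite{AY}, we call a chain as in Theorem \ref{main} a \textbf{free path} if all its members are free. When both ends are known to be free, a single number detects free paths.

\begin{cor}\label{cubes}
In the notation of Theorem \ref{main}, let $\A$ and $\A'$ be free with exponents $(d_j)$ and $(d'_j)$. Then
$$
\sum_{i=1}^q\big(e_i^3-(e_i-1)^3\big)\ \ge\ \sum_{j=1}^\ell d_j^3-\sum_{j=1}^\ell(d'_j)^3,
$$
with equality if and only if the chain is a free path.
\end{cor}

\noindent\textbf{Proof}.
By Theorem \ref{precise}, $\Delta\equiv1+\delta t^3\pmod{t^4}$ with $\delta\le0$, and $\delta=0$ exactly for a free path. Taking the coefficient of $t^3$ in $\log\Delta$ shows that $3\delta$ is the right-hand side minus the left-hand side.
\owari

For $\A'\subset\A$, let $\Gamma(\A',\A)$ be the graph on $\A\setminus\A'$ in which $H$ and $K$ are adjacent when $H\cap K$ lies on a third hyperplane of $\A$. In the situation of MDT and MAT2 it has no edges. The case $|\A\setminus\A'|=2$ of the first assertion below is \cite[Theorem 1.2]{AY}.

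\begin{theorem}\label{forest}
Assume that $\Gamma(\A',\A)$ is a forest. If $\A'$ and $\A$ are free, then they are joined by a free path. Consequently, if one of them is free, then the other is free if and only if (\ref{id}) holds for some ordering of $\A\setminus\A'$. This condition depends only on $L(\A)$ and the subset $\A'$.
\end{theorem}

\noindent\textbf{Proof}.
Let $H$ be a vertex of degree at most one. We show that $\A'\cup\{H\}$ or $\A\setminus\{H\}$ is free. The graph of the resulting smaller pair is again a forest, so the theorem then follows by induction and Theorem \ref{main}.

Put $\beta:=B(\A,H)/B(\A'\cup\{H\},H)\in S_H$. For $Z\in\A^H$, the exponent of $\beta_Z$ in $\beta$ is nonnegative and at most the number of neighbours of $H$ that contain $Z$. So $\beta$ is a nonzero polynomial of degree at most one.

By Lemma \ref{onto} (1), there is a homogeneous $\eta\in D(\A\setminus\{H\})\subset D(\A')$ with $\partial_H\eta=1$. Let $\partial'$ be the map $\partial_H$ of the arrangement $\A'\cup\{H\}$. Then $\partial'\eta=\beta$. If $\partial'$ is onto, then $\A'\cup\{H\}$ is free by Lemma \ref{onto} (2).

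Otherwise $\partial'$ maps $\m D(\A')+D(\A)$ into $\m^2S_H$, which does not contain $\beta$. So $\eta\notin\m D(\A')+D(\A)$. Since $D(\A')$ is free, there is an $S$-linear map $\sigma:D(\A')\to S$ with $\sigma(\eta)\notin\m$ and $\sigma(D(\A))\subset\m$. Then $\sigma(\alpha_H\eta)\notin\m^2$, so $\alpha_H\eta\notin\m D(\A)$. Thus $\alpha_H\eta$ is part of a homogeneous basis of $D(\A)$. Replacing it by $\eta$ gives a basis of $D(\A\setminus\{H\})$, by Saito's criterion.
\owari

Abe and Yamaguchi also proved that free arrangements in $\K^3$ which differ by three planes are joined by a free path \cite[Theorem 1.3]{AY}. The last example shows that this fails in $\K^4$. It also shows that Theorem \ref{forest} fails already when the graph is a triangle.

\begin{example}
Let $\mathrm{char}\,\K\ne2$. Define $\A'$ in $\K^4$ by the forms
$$
x-y,\quad y-z,\quad x-z,\quad w,\quad w+y,\quad w+z,\quad w+z-x,
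$$
and let $\A$ be obtained by adding $x$, $y$ and $z$. The graph $\Gamma(\A',\A)$ is a triangle.

Up to sign, the forms of $\A'$ are differences of $x,y,z,-w,w+z$. Numbering these from $1$ to $5$, we obtain the chordal graph formed by the triangles $123$, $234$ and $135$. So $\A'$ is free with exponents $(1,2,2,2)$.

Let $K:=\ker(w+z-x)$. Then $\A\setminus\{K\}$ is the graphic arrangement of the complete graph on $0,x,y,z,-w$ minus one edge, and has exponents $(1,2,3,3)$. The restriction $\A^K$ is given by the forms
$$
y,\quad z,\quad w,\quad y-z,\quad w+y,\quad w+z,\quad w+z-y.
$$
The first six define a braid arrangement with exponents $(1,2,3)$, and they cut the seventh plane in four lines. Applying Theorem \ref{Terao} twice, we find that $\A^K$ is free with exponents $(1,3,3)$, and that $\A$ is free with exponents $(1,3,3,3)$.

Now let $H$ be any of the three hyperplanes of $\A\setminus\A'$. Substitution shows that $|(\A'\cup\{H\})^H|=6$. If $\A'\cup\{H\}$ were free, then Theorem \ref{Terao} would force this restriction to have exponents $(2,2,2)$. That is impossible, because $1$ is an exponent of every nonempty free arrangement. So there is no free path from $\A'$ to $\A$. For the order $x,y,z$ we have $(e_1,e_2,e_3)=(2,3,4)$, and the inequality of Corollary \ref{cubes} reads $63>57$.
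\end{example}

\end{document}
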